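\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Definable elements of the lattice of monoid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every commutative monoid variety is first-order definable in the lattice $\mathbb{MON}$ of all monoid varieties. This answers a question of Gusev, Lee and Vernikov. More generally, we describe all definable sets of varieties within a wide class that contains all completely regular varieties and all varieties given by identities in which no letter occurs exactly twice in a side. Every finitely based member of this class is definable up to duality, and every automorphism of $\mathbb{MON}$ acts on the class either identically or as the duality. Finally, we show that the elementary theory of $\mathbb{MON}$ is equivalent to second-order arithmetic.
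\end{abstract}

\maketitle

\section{Introduction and summary}
\label{sec intro}

The lattice $\mathbb{MON}$ of all monoid varieties has been studied actively during the last decade; see the survey~\cite{GLV}. In particular, much is known about varieties that occupy a distinguished position in it. Its neutral and costandard elements were found in~\cite{Gusev-special}, and its modular elements in~\cite{Gusev-modular}. Each of these notions is given by one first-order formula. Here we ask which varieties can be singled out by arbitrary first-order formulas.

A subset of a lattice is called \emph{definable} if it consists of all elements that satisfy some first-order formula of the lattice language without parameters. An element is \emph{definable} if it forms a definable singleton. The map $\delta$ that takes a variety $\mathbf V$ to its dual $\overleftarrow{\mathbf V}$ is an automorphism of $\mathbb{MON}$. Thus, in general, one can only hope that $\mathbf V$ is \emph{semidefinable}, which means that the set $\{\mathbf V,\overleftarrow{\mathbf V}\}$ is definable.

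For the lattice of all varieties of a given type, definability was examined by Je\v{z}ek~\cite{Jezek}. Je\v{z}ek and McKenzie~\cite{JM} proved that a semigroup variety is semidefinable in the lattice of semigroup varieties whenever it is finitely generated, or locally finite and finitely based. Vernikov~\cite{Vernikov} gave explicit formulas for many semigroup varieties, including those of periodic Abelian groups. On the other hand, the lattice of commutative semigroup varieties has non-definable elements~\cite{Kisielewicz,Grech}. These papers rely heavily on nil-varieties, and $\mathbb{MON}$ has no non-trivial nil-varieties.

What is known about definability in $\mathbb{MON}$ is collected in~\cite[Section~10]{GLV}. Several classical sets of varieties are shown there to be definable, and so are the variety $\mathbf{COM}$ of all commutative monoids, the variety of all band monoids and the aperiodic commutative varieties. It is asked there whether every commutative monoid variety is definable. Our first result gives the answer.

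\begin{theorem}
\label{commutative}
Every commutative monoid variety is definable in the lattice $\mathbb{MON}$.
\end{theorem}

This is a special case of a much more general fact, for which we need some terminology. A letter is \emph{simple} in a word if it occurs there once, and \emph{multiple} if it occurs at least twice. We say that a letter is \emph{split} in a word if it occurs exactly twice and some simple letter lies between its two occurrences. An identity is \emph{unsplit} if neither of its sides has a split letter. A word $\mathbf w$ is an \emph{isoterm} for a variety if the variety satisfies no non-trivial identity $\mathbf w\approx\mathbf w'$. We call a variety \emph{tame} if it has a basis of unsplit identities or $xyx$ is not an isoterm for it.

All commutative and all completely regular varieties are tame. So is every variety given by identities without simple letters, and every variety given by identities in whose sides no letter occurs exactly twice.

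We fix an effective numbering of identities. Then the set $\Id(\mathbf V)$ of all identities of $\mathbf V$ can be viewed as a set of natural numbers. Our second result is the following theorem.

\begin{theorem}
\label{main}
For a set $\mathcal X$ of tame monoid varieties, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mathcal X$ is definable in the lattice $\mathbb{MON}$;
\item[\textup{(ii)}] $\mathcal X$ is closed under $\delta$, and the set $\{\Id(\mathbf V)\mid\mathbf V\in\mathcal X\}$ is definable in second-order arithmetic.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{finitely based}
A tame monoid variety is semidefinable whenever it is finitely based or generated by a finite monoid. In particular, every finitely based variety of periodic groups is definable in $\mathbb{MON}$.
\end{corollary}

No local finiteness is assumed here, in contrast with the theorem of Je\v{z}ek and McKenzie. However, our result does not cover all finitely generated varieties.

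Another question from the survey~\cite[Subsection~2.2]{GLV} asks whether $\mathbb{MON}$ has a non-trivial automorphism other than $\delta$. We do not settle this question, but we reduce it to identities with split letters.

\begin{proposition}
\label{automorphisms}
Let $\alpha$ be an automorphism of the lattice $\mathbb{MON}$. Then one of the maps $\beta\in\{\alpha,\alpha\delta\}$ fixes all tame varieties and has the property that, for every variety $\mathbf V$, the varieties $\mathbf V$ and $\beta(\mathbf V)$ satisfy the same unsplit identities.
\end{proposition}

We also determine the complexity of the elementary theory of our lattice.

\begin{proposition}
\label{elementary theory}
The elementary theory of the lattice $\mathbb{MON}$ and the set of true sentences of second-order arithmetic are many-one reducible to each other.
\end{proposition}

Our method shares a feature with~\cite[Lemma~3.2]{Gusev-special}. There an identity between square-free words is chosen so that all deductions from it can be traced, and this turns a statement about words into a statement about joins and meets. We also use identities with traceable deductions as probes. Two-letter probes let a formula read a word, and words avoiding powers or repeated factors let us pass from two letters to many. Power-free words were applied to lattices of varieties already in~\cite{BN}, and partition lattices appear in the study of $\mathbb{MON}$ in~\cite{Gusev-oc,GL}. The general plan of coding syntax inside a lattice of varieties is that of~\cite{Jezek,JM}, although we use no results of these papers.

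The paper is arranged as follows. Notation and known facts are gathered in Section~\ref{sec prelim}. In Section~\ref{sec arithmetic} we interpret arithmetic and two-letter identities in the lattice. Section~\ref{sec recovering} shows how certain identities can be recovered from their consequences. The results stated above are proved in Section~\ref{sec proofs}.

\section{Preliminaries}
\label{sec prelim}

We write $F^1$ for the free monoid of countably infinite rank and $\lambda$ for the empty word. The set of letters of a word $\mathbf w$ is denoted by $\con(\mathbf w)$. We put $\mathbb N=\{0,1,2,\dots\}$.

It will be convenient to work in the lattice $\mathbb L$ of \emph{theories}, that is, fully invariant congruences on $F^1$. The map $\mathbf V\mapsto\Id(\mathbf V)$ is an anti-isomorphism from $\mathbb{MON}$ onto $\mathbb L$, so definability means the same in both lattices. We transfer terminology from varieties to their theories.

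The theory generated by a set $\Sigma$ of identities is denoted by $\langle\Sigma\rangle$. An identity belongs to $\langle\Sigma\rangle$ if and only if its sides are connected by a \emph{deduction}, that is, by finitely many steps of the form
\begin{equation}
\label{step}
\mathbf w=\mathbf a\,\xi(\mathbf u)\,\mathbf b\longrightarrow\mathbf w'=\mathbf a\,\xi(\mathbf v)\,\mathbf b,
\end{equation}
where $\xi$ is an endomorphism of $F^1$ and one of the identities $\mathbf u\approx\mathbf v$, $\mathbf v\approx\mathbf u$ lies in $\Sigma$. Note that $\xi$ may erase letters.

An identity is \emph{balanced} if every letter occurs equally often in its two sides. Balanced identities form the theory $\Gamma=\Id(\mathbf{COM})$. We call an identity $\mathbf u\approx\mathbf v$ \emph{aligned} if $\con(\mathbf u)=\con(\mathbf v)$ and the two sides have the same simple letters $t_1,\dots,t_r$, in the same order. In this case we write
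\begin{equation}
\label{blocks}
\mathbf u=\mathbf u_0t_1\mathbf u_1\cdots t_r\mathbf u_r,\qquad\mathbf v=\mathbf v_0t_1\mathbf v_1\cdots t_r\mathbf v_r.
\end{equation}

Let $\mathbf T$ be the trivial variety, $\mathbf{SL}$ the variety of semilattice monoids, and $\mathbf C_2$ the variety given by $x^2\approx x^3$ and $xy\approx yx$. The first two claims of the next lemma are obtained by erasing all letters but one or two. For the third one, see~\cite[Section~2]{GV}.

\begin{lemma}
\label{folklore}
\quad
\begin{itemize}
\item[\textup{(i)}] If the sides of an identity differ in their sets of letters or in their sets of simple letters, then it implies $x\approx x^{n+1}$ for some $n\ge1$.
\item[\textup{(ii)}] Every other non-aligned identity implies $xy\approx yx$.
\item[\textup{(iii)}] A variety satisfies $x\approx x^{n+1}$ for some $n\ge1$ if and only if it does not contain $\mathbf C_2$. It satisfies an identity $\mathbf u\approx\mathbf v$ with $\con(\mathbf u)\ne\con(\mathbf v)$ if and only if it does not contain $\mathbf{SL}$.
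\end{itemize}
\end{lemma}

Let $S(\mathbf w)$ be the Rees quotient of $F^1$ over the ideal of all words that are not factors of $\mathbf w$.

\begin{lemma}[\cite{JS}; see also {\cite[Section~2]{GV}}]
\label{isoterm}
A variety contains $S(\mathbf w)$ if and only if $\mathbf w$ is an isoterm for it.
\end{lemma}

A variety is called a \emph{chain} variety if its subvarieties form a chain. For $m\ge1$, put $\mathbf d_m=xy_1xy_2x\cdots y_mx$. We need the following part of the classification of non-group chain varieties.

\begin{lemma}[{\cite[Theorem~1.1 and Sections~2 and~7]{GV}}]
\label{chains}
There are chain varieties $\mathbf D$, $\mathbf K$ and $\mathbf L$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] The subvarieties of $\mathbf D$ are $\mathbf T\subset\mathbf{SL}\subset\mathbf C_2\subset\mathbf D_1\subset\mathbf D_2\subset\cdots\subset\mathbf D$, and $\mathbf D_{m+1}$ is generated by $S(\mathbf d_m)$ for every $m\ge1$.
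\item[\textup{(ii)}] The only non-group chain varieties with infinitely many subvarieties are $\mathbf D$, $\mathbf K$ and $\overleftarrow{\mathbf K}$.
\item[\textup{(iii)}] $\mathbf L$ is incomparable with $\mathbf D$, and $\mathbf L\wedge\mathbf D=\mathbf D_2$. If $\mathbf V\in\{\mathbf K,\overleftarrow{\mathbf K}\}$ and a chain variety $\mathbf W$ is incomparable with $\mathbf V$, then $\mathbf V\wedge\mathbf W\subseteq\mathbf D_1$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{start}
The varieties $\mathbf{COM}$, $\mathbf{SL}$, $\mathbf C_2$, $\mathbf D_2$ and the set $\{\mathbf D_{m+1}\mid m\ge1\}$ are definable.
\end{lemma}

\begin{proof}
The variety $\mathbf{COM}$ is the join of all atoms~\cite[Proposition~10.1]{GLV}. The variety $\mathbf{SL}$ is the only neutral element other than the bounds of the lattice~\cite[Theorem~1.1]{Gusev-special}. By Lemma~\ref{chains}, $\mathbf D$ is the only chain variety $\mathbf V\supseteq\mathbf{SL}$ with the following two properties: $\mathbf V$ has no lower cover, and $\mathbf V\wedge\mathbf W$ has exactly five subvarieties for some chain variety $\mathbf W$ incomparable with $\mathbf V$. These conditions are first-order. It remains to apply Lemma~\ref{chains}(i).
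\end{proof}

\section{On arithmetic and two-letter identities}
\label{sec arithmetic}

For $i,j\in\mathbb N$, let $\Theta_{i,j}$ be the theory generated by the identity
\begin{equation}
\label{theta}
(xy_1)\cdots(xy_i)\,xt\,(z_1x)\cdots(z_jx)\approx(xy_1)\cdots(xy_i)\,tx\,(z_1x)\cdots(z_jx).
\end{equation}
In particular, $\Theta_{0,0}=\Gamma$. An occurrence of a letter in a word is called \emph{$(i,j)$-inner} if at least $i$ occurrences of the same letter precede it and at least $j$ follow it. An \emph{$(i,j)$-swap} transposes two adjacent occurrences of distinct letters, at least one of which is $(i,j)$-inner. A swap does not change the ordinal number of any occurrence among the occurrences of the same letter.

\begin{lemma}
\label{word problem}
For words $\mathbf u$ and $\mathbf v$, the following are equivalent:
\begin{itemize}
\item[\textup{a)}] $\mathbf u\approx\mathbf v$ lies in $\Theta_{i,j}$;
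\item[\textup{b)}] $\mathbf v$ is obtained from $\mathbf u$ by $(i,j)$-swaps;
\item[\textup{c)}] $\mathbf u\approx\mathbf v$ is balanced, and deleting all $(i,j)$-inner occurrences from $\mathbf u$ and from $\mathbf v$ gives the same word.
\end{itemize}
\end{lemma}

\begin{proof}
Every swap is an application of~\eqref{theta}. Conversely, an application of~\eqref{theta} transposes a copy of $\xi(x)$ with $\xi(t)$. This can be done by moving the letters of that copy one at a time, and each of them is $(i,j)$-inner throughout. So a) and b) are equivalent. Clearly, b) implies c).

Assume c). If $i=j=0$, then a) is evident. By symmetry, we may suppose that $i\ge1$. Using swaps, we can place all inner occurrences of every letter immediately after the $i$th occurrence of that letter. By c), this turns $\mathbf u$ and $\mathbf v$ into the same word.
\end{proof}

Put $\Lambda_m=\bigvee_{i+j=m}\Theta_{i,j}$.

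\begin{lemma}
\label{joins}
\quad
\begin{itemize}
\item[\textup{(i)}] Let $X\subseteq\mathbb N^2$. Then $\Theta_{i,j}\subseteq\bigvee_{(k,\ell)\in X}\Theta_{k,\ell}$ if and only if $k\le i$ and $\ell\le j$ for some $(k,\ell)\in X$.
\item[\textup{(ii)}] A balanced identity lies in $\Lambda_m$ if and only if it becomes trivial after erasing all letters that occur more than $m$ times in its sides.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If such a pair exists, then~\eqref{theta} is a $(k,\ell)$-swap. Otherwise, neither $t$ nor the $(i+1)$th occurrence of $x$ in~\eqref{theta} is $(k,\ell)$-inner for any $(k,\ell)\in X$. Hence no sequence of such swaps changes the order of these two occurrences.

(ii) An occurrence is $(i,j)$-inner for some $i,j$ with $i+j=m$ if and only if its letter occurs more than $m$ times. So the available swaps move such letters freely and preserve the order of all other occurrences.
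\end{proof}

\begin{lemma}
\label{minimal}
Let $m\ge1$. The minimal theories $\Psi\subseteq\Gamma$ with $\Psi\nsubseteq\Id(\mathbf D_{m+1})$ are precisely the theories $\Theta_{i,j}$ with $i+j=m$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{isoterm} and~\ref{chains}(i), the condition $\Psi\nsubseteq\Id(\mathbf D_{m+1})$ says that $\mathbf d_m$ is not an isoterm for $\Psi$. The theories $\Theta_{i,m-i}$ satisfy this condition, and they are pairwise incomparable by Lemma~\ref{joins}(i). It remains to show that a theory $\Psi\subseteq\Gamma$ containing a non-trivial identity $\mathbf d_m\approx\mathbf w$ contains one of them.

If this identity is not aligned, then $\Psi=\Gamma$. Otherwise $\mathbf w=x^{k_0}y_1x^{k_1}\cdots y_mx^{k_m}$ with $k_0+\cdots+k_m=m+1$, and $k_i=0$ for some $i$. Consider two operations on words. The first substitutes $y_it$ for $y_i$, or multiplies by $t$ on the left if $i=0$. The second substitutes $ty_{i+1}$ for $y_{i+1}$, or multiplies by $t$ on the right if $i=m$. They give the same result on $\mathbf w$. Applied to $\mathbf d_m$, they give the two sides of~\eqref{theta} with $j=m-i$, up to renaming of letters. Hence $\Theta_{i,m-i}\subseteq\Psi$.
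\end{proof}

Lemmas~\ref{start} and~\ref{minimal} show that the set $\mathcal T=\{\Theta_{i,j}\mid i,j\in\mathbb N\}$ is definable. They also show that the equivalence $\sim$ on $\mathcal T$ is definable, where $\Theta_{i,j}\sim\Theta_{k,\ell}$ means that $i+j=k+\ell$. The set $\{\Theta_{1,0},\Theta_{0,1}\}$ consists of the maximal elements of $\mathcal T\setminus\{\Gamma\}$, so it is definable too. Its two elements are interchanged by the duality.

We put $\Pi=\Theta_{1,0}$ and call a relation on $\mathbb L$ \emph{$\Pi$-definable} if it is definable with the single parameter $\Pi$. From now on, a number $i\in\mathbb N$ is identified with the theory $\Theta_{i,0}$.

\begin{lemma}
\label{arithmetic}
The set $\mathbb N$, its addition and multiplication, and the maps $(i,j)\mapsto\Theta_{i,j}$ and $m\mapsto\Lambda_m$ are $\Pi$-definable.
\end{lemma}

\begin{proof}
We use Lemma~\ref{joins}(i) throughout. The theories $\Theta_{i,0}$ are the members of $\mathcal T$ not contained in $\Theta_{0,1}$, and the theories $\Theta_{0,j}$ are those not contained in $\Theta_{1,0}$. The relation $\sim$ matches $\Theta_{0,j}$ with the number $j$. Further, $\Theta_{i,j}$ is the largest member of $\mathcal T$ contained in both $\Theta_{i,0}$ and $\Theta_{0,j}$. Now addition is given by $\Theta_{i,j}\sim\Theta_{i+j,0}$, and $\Lambda_m$ is the join of a $\sim$-class.

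Given a theory $\Psi$, consider the pairs $(i,j)$ such that $\Theta_{i,j}$ is maximal among the members of $\mathcal T$ contained in $\Psi$. They form an antichain in $\mathbb N^2$, and every antichain arises in this way. So we may quantify over antichains. For $a\ge1$, we have $c=ab$ if and only if some antichain contains $(0,b)$ and $(c,0)$ and contains $(k+a,\ell)$ whenever it contains $(k,\ell+1)$. This defines multiplication.
\end{proof}

We identify words and identities with their numbers. Then it makes sense to speak of $\Pi$-definable relations between theories, words and identities. By Lemma~\ref{arithmetic}, every recursively enumerable relation on words and identities is $\Pi$-definable. This applies, in particular, to the relation $\varepsilon'\in\langle\varepsilon\rangle$ between identities $\varepsilon$ and $\varepsilon'$.

For $m\ge3$, let $W_m$ be the set of all words over $\{x,y\}$ that begin with $x$ and contain $m$ occurrences of each of the two letters.

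\begin{lemma}
\label{edges}
Let $m\ge3$.
\begin{itemize}
\item[\textup{(i)}] If $\Sigma\subseteq W_m\times W_m$, then the restriction of $\langle\Sigma\rangle$ to $W_m$ is the equivalence relation generated by $\Sigma$.
\item[\textup{(ii)}] The minimal theories $\Psi\subseteq\Pi$ with $\Psi\nsubseteq\Lambda_m$ are precisely the theories $\langle\mathbf u\approx\mathbf v\rangle$ with distinct $\mathbf u,\mathbf v\in W_m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a step~\eqref{step} with $\mathbf u,\mathbf v,\mathbf w\in W_m$ and $\mathbf w\ne\mathbf w'$. The words $\xi(x)$ and $\xi(y)$ do not commute, so they are non-empty and distinct. Comparing lengths, we see that they are letters and $\mathbf a=\mathbf b=\lambda$. Since $\mathbf u$ and $\mathbf w$ begin with $x$, we get $\mathbf w=\mathbf u$ and $\mathbf w'=\mathbf v$.

(ii) By Lemma~\ref{word problem}, $\Pi$ consists of the balanced identities that preserve the order of first occurrences. So the indicated theories lie in $\Pi$. They do not lie in $\Lambda_m$ by Lemma~\ref{joins}(ii), and they are pairwise incomparable by (i).

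Now let $\Psi\subseteq\Pi$ and $\Psi\nsubseteq\Lambda_m$. A word is determined by its projections onto pairs of letters. Hence Lemma~\ref{joins}(ii) provides a non-trivial two-letter identity in $\Psi$ in which each letter occurs at most $m$ times in a side. Its sides begin with the same letter. Call this letter $x$ and the other one $y$. Multiplying on the right by suitable powers of $x$ and $y$, we obtain a non-trivial identity of $\Psi$ with both sides in $W_m$.
\end{proof}

For $\mathbf w\in W_m$ and $1\le k\le m$, let $h_k(\mathbf w)$ be the number of occurrences of $x$ before the $k$th occurrence of $y$. These numbers determine $\mathbf w$. We call $\mathbf w$ a \emph{Dyck word} if $h_k(\mathbf w)\ge k$ for all $k$. A \emph{Dyck identity} is an identity between two Dyck words from the same set $W_m$.

\begin{proposition}
\label{dyck}
The relation $\varepsilon\in\Psi$ between Dyck identities $\varepsilon$ and theories $\Psi$ is $\Pi$-definable.
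\end{proposition}

\begin{proof}
All definitions below are uniform in $m$. By Lemmas~\ref{arithmetic} and~\ref{edges}, the theories $\langle\mathbf u\approx\mathbf v\rangle$ with distinct $\mathbf u,\mathbf v\in W_m$ form a $\Pi$-definable set. We identify it with the set of edges of the complete graph on $W_m$.

By Lemma~\ref{edges}(i), two distinct edges are adjacent if and only if their join contains a third edge. We represent a vertex by a pair $e,f$ of adjacent edges that meet in it. An edge $g$ passes through this vertex if and only if either $g\in\{e,f\}$, or $g$ is adjacent to both $e$ and $f$ and $g\nsubseteq e\vee f$. Two pairs represent the same vertex if and only if they give the same set of such edges. Thus we can quantify over vertices and can express that $\mathbf u\approx\mathbf v$ lies in $\Psi$ for vertices $\mathbf u$ and $\mathbf v$. It remains to define the vertex that corresponds to the number of a Dyck word.

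The word $\mathbf z=x^my^m$ is the only word in $W_m$ that admits no $(1,1)$-swap. Indeed, since $m\ge3$, the absence of such swaps forces all occurrences of each letter to be consecutive. So $\mathbf z$ is the only vertex that lies on no edge contained in $\Theta_{1,1}$.

Let $\mathbf w\in W_m$ and $1\le k\le i\le m$. We claim that $h_k(\mathbf w)\ge i$ if and only if
\begin{equation}
\label{reading}
(\mathbf v\approx\mathbf z)\in\Theta_{i,0}\ \text{ and }\ (\mathbf v\approx\mathbf w)\in\Theta_{0,m-k+1}\ \text{ for some }\mathbf v\in W_m.
\end{equation}
By Lemma~\ref{word problem}, the first condition says that $\mathbf v$ begins with $x^i$. The second says that $\mathbf v$ and $\mathbf w$ become equal after deleting the first $k-1$ occurrences of each letter.

If~\eqref{reading} holds, then the $i$th $x$ precedes the $k$th $y$ in $\mathbf v$. Both occurrences survive the deletion, so the same is true in $\mathbf w$. Conversely, let $h_k(\mathbf w)\ge i$. Write $\mathbf w=\mathbf w_1\mathbf w_2$, where $\mathbf w_1$ ends with the $i$th $x$. Then $\mathbf w_1$ has $q<k$ occurrences of $y$, and $\mathbf v=x^iy^q\mathbf w_2$ satisfies~\eqref{reading}. The claim is proved.

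Therefore, a Dyck word $\mathbf u\in W_m$ is the only vertex $\mathbf w$ such that, for all $1\le k\le i\le m$, condition~\eqref{reading} is equivalent to $h_k(\mathbf u)\ge i$. The last inequality is a recursive condition on $k$, $i$ and the number of $\mathbf u$.
\end{proof}

For $n\ge2$, consider the Dyck words $\mathbf p_n=x^2(xy)^ny^2$ and $\mathbf q_n=x^{n+2}y^{n+2}$.

\begin{lemma}
\label{independent}
The word $\mathbf p_n$ is an isoterm for $\langle\mathbf p_k\approx\mathbf q_k\mid k\ge2,\ k\ne n\rangle$.
\end{lemma}

\begin{proof}
Suppose that $\xi(\mathbf p_k)\ne\xi(\mathbf q_k)$ and one of these words is a factor of $\mathbf p_n$. We have to show that $k=n$. The words $\mathbf a=\xi(x)$ and $\mathbf b=\xi(y)$ do not commute, and their cubes occur in $\mathbf p_n$.

Call a word \emph{alternating} if it has no factors $xx$ and $yy$. Each of these two factors occurs in $\mathbf p_n$ exactly twice, at adjacent positions. Hence, if $|\mathbf a|>1$, then $\mathbf a^2$ is alternating and $|\mathbf a|$ is even. The same holds for $\mathbf b$.

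The words $\xi(\mathbf p_k)$ and $\xi(\mathbf q_k)$ both have the form $\mathbf a^2\mathbf c\,\mathbf b^2$, where $\mathbf c$ contains $\mathbf{ab}$. For the one that occurs in $\mathbf p_n$, the word $\mathbf c$ is a factor of $(xy)^n$ and so is alternating. If $|\mathbf a|$ and $|\mathbf b|$ were both even, then $\mathbf a$ and $\mathbf b$ would commute. So one of them is a letter.

The word $\mathbf p_n$ contains no fourth power of a letter, so the factor in question is $\xi(\mathbf p_k)$. Then $\mathbf c=(\mathbf{ab})^k$ is alternating, whence $|\mathbf{ab}|$ is even. Thus both $\mathbf a$ and $\mathbf b$ are letters. Since $\mathbf a^3$ precedes $\mathbf b^3$, we have $\mathbf a=x$ and $\mathbf b=y$. So $\mathbf p_k$ is a factor of $\mathbf p_n$, and $k=n$.
\end{proof}

\begin{corollary}
\label{second order}
Second-order arithmetic is interpretable in $\mathbb L$ with the parameter $\Pi$, the numbers being the theories $\Theta_{i,0}$.
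\end{corollary}

\begin{proof}
Let a theory $\Psi$ represent the set of all $n$ such that $\mathbf p_{n+2}\approx\mathbf q_{n+2}$ lies in $\Psi$. Membership is $\Pi$-definable by Proposition~\ref{dyck}, and every subset of $\mathbb N$ is represented by Lemma~\ref{independent}. It remains to refer to Lemma~\ref{arithmetic}.
\end{proof}

\section{On recovering identities from their consequences}
\label{sec recovering}

We call an identity \emph{saturated} if it is balanced and aligned, $\con(\mathbf u_\ell)=\con(\mathbf v_\ell)$ for all $\ell$ in~\eqref{blocks}, and $x^{27}$ is a factor of both sides for every multiple letter $x$. We call an aligned identity \emph{doubled} if it has no simple letters. The three lemmas of this section lead from Dyck identities to saturated ones, then to doubled ones, and then to unsplit ones.

\begin{lemma}
\label{saturated}
Let $\Psi$ be generated by a saturated identity $\mathbf u\approx\mathbf v$. Then $\Psi$ is the largest theory $\Phi\subseteq\Gamma$ all of whose Dyck identities lie in $\Psi$.
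\end{lemma}

\begin{proof}
Clearly, $\Psi\subseteq\Gamma$. Let $\Phi$ have the stated property, and let $\mathbf c\approx\mathbf d$ be a non-trivial identity of $\Phi$ in the letters $z_1,\dots,z_K$. We must show that it lies in $\Psi$.

By Thue's theorem~\cite[Chapter~2]{Lothaire}, there is a cube-free word $\tau_1\cdots\tau_K$ over $\{x,y\}$. Put $\bar x=y$ and $\bar y=x$, and consider the template
\[
\pi=x^5\,(\tau_1\bar\tau_1{*}{*})\cdots(\tau_K\bar\tau_K{*}{*})\,y^5
\]
of length $L=4K+10$. The bracketed factors are called \emph{cells}. A \emph{tile} is a word obtained from $\pi$ by replacing each star with $x$ or $y$. We say that a word \emph{fits at} $\alpha\in\mathbb Z/L\mathbb Z$ if it occurs in a product of tiles at a position congruent to $\alpha$, where the tiles begin at positions congruent to $0$. The only runs of $x$ of length at least $5$ in such a product are those that begin the tiles. So the factor $yx^5$ occurs precisely at the boundaries between tiles. We need two facts about a non-empty word $\mathbf p$.

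(a) \emph{If $L$ divides $|\mathbf p|$ and $\mathbf p$ fits at both $\alpha$ and $\beta$, then $\alpha=\beta$.} Indeed, all powers of $\mathbf p$ fit at $\alpha$ and at $\beta$, and the occurrences of $yx^5$ in $\mathbf p^3$ determine the boundaries of tiles.

(b) \emph{If $\mathbf p^{27}$ fits somewhere, then $L$ divides $d=|\mathbf p|$.} If $\mathbf p^{26}$ contains $yx^5$, then this factor occurs twice at distance $d$, and we are done. Otherwise $\mathbf p^{26}$ lies within one tile extended by four letters to the right. Then at least $26d-14\ge12d$ consecutive letters of $\mathbf p^{26}$ lie in the cells of that tile. Among them are $3d$ consecutive letters of $\tau_1\cdots\tau_K$, spaced four positions apart. They form a word with period $d$, that is, a cube. This is impossible.

Suppose that $\mathbf w$ fits at $\alpha$. Read $\mathbf w$ from left to right, and write down $z_k$ each time the position of the first star of the $k$th cell is occupied by $y$. Denote the resulting word by $\rho_\alpha(\mathbf w)$. Clearly, $\rho_\alpha(\mathbf w_1\mathbf w_2)=\rho_\alpha(\mathbf w_1)\rho_{\alpha+|\mathbf w_1|}(\mathbf w_2)$.

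Let $\eta(z_k)$ be the tile whose stars are replaced with $yx$ in the $k$th cell and with $xy$ in all other cells. Then $\eta(\mathbf c)\approx\eta(\mathbf d)$ is a Dyck identity of $\Phi$, so it lies in $\Psi$. Moreover, $\rho_0(\eta(\mathbf c))=\mathbf c$ and $\rho_0(\eta(\mathbf d))=\mathbf d$. The definition of a saturated identity is symmetric in its sides. Hence it suffices to prove the following for a step~\eqref{step}: if $\mathbf w$ fits at $0$, then $\mathbf w'$ fits at $0$ and $\rho_0(\mathbf w)\approx\rho_0(\mathbf w')$ lies in $\Psi$.

We use the notation~\eqref{blocks}. By (b), $L$ divides $|\xi(s)|$ for every multiple letter $s$. Therefore, each of the factors $\mathbf a$, $\xi(t_\ell)$, $\mathbf b$ begins at the same position modulo $L$ in $\mathbf w$ and in $\mathbf w'$. Likewise, $\xi(\mathbf u_\ell)$ in $\mathbf w$ and $\xi(\mathbf v_\ell)$ in $\mathbf w'$ begin at the same position $\alpha_\ell$. If $s\in\con(\mathbf u_\ell)=\con(\mathbf v_\ell)$, then every copy of $\xi(s)$ in these two factors begins at $\alpha_\ell$. So $\xi(s)$ fits at $\alpha_\ell$, and it follows that $\mathbf w'$ fits at $0$.

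Put $\xi'(s)=\rho_{\alpha_\ell}(\xi(s))$. By (a), this word does not depend on the choice of $\ell$ with $s\in\con(\mathbf u_\ell)$. Define $\xi'(t_\ell)$, $\mathbf a'$ and $\mathbf b'$ by applying $\rho$ to $\xi(t_\ell)$, $\mathbf a$ and $\mathbf b$ at their positions. Then $\rho_0(\mathbf w)=\mathbf a'\xi'(\mathbf u)\mathbf b'$ and $\rho_0(\mathbf w')=\mathbf a'\xi'(\mathbf v)\mathbf b'$, as required.
\end{proof}

\begin{lemma}
\label{doubled}
Let $\Psi$ be generated by a doubled identity $\mathbf u\approx\mathbf v$. Then $\Psi$ is the largest theory $\Phi$ all of whose saturated identities lie in $\Psi$.
\end{lemma}

\begin{proof}
In a step~\eqref{step}, the words $\xi(\mathbf u)$ and $\xi(\mathbf v)$ have the same letters, and none of these letters is simple in them. So $x$ is an isoterm for $\Psi$. Also, suppose that $s$ and $t$ are simple in both sides of an identity $\mathbf w_0s\mathbf w_1t\mathbf w_2\approx\mathbf w_0's\mathbf w_1't\mathbf w_2'$ of $\Psi$. Then every step of its deduction takes place within one of the three factors bounded by $s$ and $t$. Hence $\mathbf w_1\approx\mathbf w_1'$ lies in $\Psi$.

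Let $\Phi$ have the stated property, and let $\mathbf c\approx\mathbf d$ lie in $\Phi$. Suppose that $\con(\mathbf c)\ne\con(\mathbf d)$. By Lemma~\ref{folklore}(i), $\Phi$ contains $x\approx x^{n+1}$ for some $n\ge1$, and therefore it contains the saturated identity
\[
x^{27}sx\,tx^{n+1}\approx x^{27}sx^{n+1}tx.
\]
Then $x\approx x^{n+1}$ lies in $\Psi$, a contradiction. So $\con(\mathbf c)=\con(\mathbf d)$.

Let $\mathbf p$ be the product of the $27$th powers of all letters of $\mathbf c$, and let $s,t$ be new letters. The identity $\mathbf ps\mathbf ct\mathbf d\approx\mathbf ps\mathbf dt\mathbf c$ is saturated and lies in $\Phi$. Hence it lies in $\Psi$, and so does $\mathbf c\approx\mathbf d$.
\end{proof}

In the next proof we replace simple letters with long words that have no repeated factor of length $2$. Words of this kind are familiar from work on the finite basis problem (see~\cite{JS}, for instance).

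\begin{lemma}
\label{unsplit}
Let $\Psi$ be generated by an aligned unsplit identity $\mathbf u\approx\mathbf v$. Then $\Psi$ is the largest theory $\Phi$ all of whose doubled identities lie in $\Psi$.
\end{lemma}

\begin{proof}
Fix $n\ge\max\{2,|\mathbf u|,|\mathbf v|\}$. A \emph{marker} is a word of the form
\[
z_1z_2\cdots z_{2n}\cdot z_1z_3\cdots z_{2n-1}\cdot z_2z_4\cdots z_{2n}
\]
with distinct letters $z_1,\dots,z_{2n}$. Let $\mathbf m$ be a product of markers over pairwise disjoint alphabets, and put $Z=\con(\mathbf m)$. Every letter of $Z$ occurs in $\mathbf m$ exactly twice, with at least $n$ letters between its occurrences. No factor of length $2$ occurs in $\mathbf m$ twice. We write $\mathbf w_Z$ for the word obtained from $\mathbf w$ by erasing all letters outside $Z$.

Consider a step~\eqref{step} with $\mathbf w_Z=\mathbf m$. We claim that $\xi(s)_Z=\lambda$ for every multiple letter $s$ of $\mathbf u$. Since $\xi(\mathbf u)_Z$ is a factor of $\mathbf m$, the word $\xi(s)_Z$ has length at most $1$, and it is empty if $s$ occurs in $\mathbf u$ at least three times. Suppose that $s$ occurs twice and $\xi(s)_Z$ is a letter $z$. As $s$ is not split, all letters between its two occurrences are multiple. There are fewer than $n$ of them, and each contributes at most one letter to $\mathbf m$. So the occurrences of $z$ in $\mathbf m$ are separated by fewer than $n$ letters, a contradiction. The claim is proved.

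Thus, in both $\mathbf w$ and $\mathbf w'$, all occurrences of letters from $Z$ lie in the factors $\mathbf a,\xi(t_1),\dots,\xi(t_r),\mathbf b$, where we use the notation~\eqref{blocks}. In particular, $\mathbf w'_Z=\mathbf m$. The same is true with $\mathbf u$ and $\mathbf v$ interchanged. So the equality $\mathbf w_Z=\mathbf m$ is preserved along deductions.

Now let $\Phi$ have the stated property, and let $\mathbf c\approx\mathbf d$ lie in $\Phi$. If $\Phi$ contained $x\approx x^{k+1}$ with $k\ge1$, then the doubled identity $\mathbf m\approx\mathbf m^{k+1}$ would lie in $\Psi$ for a marker $\mathbf m$. We have just seen that this is impossible. By Lemma~\ref{folklore}(i), $\mathbf c$ and $\mathbf d$ have the same letters and the same simple letters $s_1,\dots,s_p$.

Let $\eta$ replace $s_1,\dots,s_p$ with markers over new pairwise disjoint alphabets and fix all other letters. Let $\mathbf m$ be the product of these markers in the order in which they appear in $\eta(\mathbf c)$. The identity $\eta(\mathbf c)\approx\eta(\mathbf d)$ is doubled, so it has a deduction from $\mathbf u\approx\mathbf v$. Every word $\mathbf w$ of this deduction satisfies $\mathbf w_Z=\mathbf m$.

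Define $\mathbf w^\flat$ as follows. For each $k$, replace the first occurrence of the first letter of $\eta(s_k)$ with $s_k$, and delete all other occurrences of letters from $Z$. In each step of the deduction, this operation affects only the factors $\mathbf a,\xi(t_1),\dots,\xi(t_r),\mathbf b$, and it affects them in the same way in $\mathbf w$ and in $\mathbf w'$. Hence the words $\mathbf w^\flat$ again form a deduction from $\mathbf u\approx\mathbf v$. It leads from $\eta(\mathbf c)^\flat=\mathbf c$ to $\eta(\mathbf d)^\flat=\mathbf d$. So $\mathbf c\approx\mathbf d$ lies in $\Psi$.
\end{proof}

\section{Proofs of the main results}
\label{sec proofs}

By Lemmas~\ref{isoterm} and~\ref{chains}(i), the word $xyx$ is an isoterm for a theory $\Psi$ if and only if $\Psi\subseteq\Id(\mathbf D_2)$. So this property is definable by Lemma~\ref{start}. All our results will be derived from the following statement.

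\begin{proposition}
\label{satisfaction}
The relation $\varepsilon\in\Psi$ is $\Pi$-definable on the set of all pairs $(\varepsilon,\Psi)$ such that either the identity $\varepsilon$ is unsplit or $xyx$ is not an isoterm for the theory $\Psi$.
\end{proposition}

\begin{proof}
Recall that the relation $\varepsilon'\in\langle\varepsilon\rangle$ between identities is $\Pi$-definable. Together with Proposition~\ref{dyck} and Lemma~\ref{saturated}, this shows that the map $\varepsilon\mapsto\langle\varepsilon\rangle$ from saturated identities to $\mathbb L$ is $\Pi$-definable. Hence so is the relation $\varepsilon\in\Psi$ for saturated $\varepsilon$, because it means $\langle\varepsilon\rangle\subseteq\Psi$. Repeating this argument with Lemma~\ref{doubled} and then with Lemma~\ref{unsplit}, we see that the relation is $\Pi$-definable for all aligned unsplit identities.

If $xyx$ is an isoterm for $\Psi$, then all identities of $\Psi$ are aligned by Lemma~\ref{folklore}, and we are done. So let $xyx$ be a non-isoterm for $\Psi$, and let $\varepsilon$ be an arbitrary identity $\mathbf u\approx\mathbf v$. We consider three cases, which can be distinguished by formulas in view of Lemma~\ref{start}. In each case we reduce the condition $\varepsilon\in\Psi$ to conditions already known to be $\Pi$-definable.

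\emph{Case} 1: $\Psi\nsubseteq\Id(\mathbf C_2)$. Let $n\ge1$ be the least number such that the doubled identity $x^2\approx x^{n+2}$ lies in $\Psi$. By Lemma~\ref{folklore}(iii), $n$ exists and $\Psi$ contains $x\approx x^{n+1}$. If $\con(\mathbf u)=\con(\mathbf v)$, then $\varepsilon$ is equivalent modulo $\Psi$ to the doubled identity obtained by substituting $s^{n+1}$ for every letter $s$. Suppose that $\con(\mathbf u)\ne\con(\mathbf v)$. If $\Psi\subseteq\Id(\mathbf{SL})$, then $\varepsilon\notin\Psi$. Otherwise $\Psi$ contains $x^n\approx\lambda$, and we equalize the sets of letters by multiplying both sides by the $n$th powers of all letters of $\mathbf{uv}$.

\emph{Case} 2: $\Gamma\subseteq\Psi\subseteq\Id(\mathbf C_2)$. Here $\varepsilon\in\Psi$ if and only if, for every letter, the numbers $p$ and $q$ of its occurrences in $\mathbf u$ and $\mathbf v$ satisfy the following condition: either $p=q$, or $p,q\ge2$ and the doubled identity $x^p\approx x^q$ lies in $\Psi$.

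\emph{Case} 3: $\Psi\subseteq\Id(\mathbf C_2)$ and $\Gamma\nsubseteq\Psi$. All identities of $\Psi$ are aligned by Lemma~\ref{folklore}, so we may assume that $\varepsilon$ is aligned. The theory $\Psi$ contains an identity $xyx\approx x^iyx^j$ with $i\ge2$ or $j\ge2$. Consider the identities
\begin{equation}
\label{four}
xyx\approx x^2y,\qquad xyx\approx yx^2,\qquad xyx\approx x^{n+1}yx,\qquad xyx\approx xyx^{n+1},
\end{equation}
where $n\ge1$. If $i+j=2$, then $\Psi$ contains one of the first two. Otherwise $\Psi$ contains $x^2\approx x^{n+2}$ for some $n\ge1$. For every such $n$, the word $x^iyx^j$ absorbs $x^n$ on the left or on the right modulo $\Psi$. So $\Psi$ contains the third or the fourth identity.

We check that membership in $\Psi$ is $\Pi$-definable for each of the identities~\eqref{four}. The first two generate $\Theta_{1,0}$ and $\Theta_{0,1}$. The third lies in $\Psi$ if and only if the aligned unsplit identities
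\[
x^2\approx x^{n+2}\quad\text{and}\quad xyx^{n+1}\approx x^{n+1}yx^{n+1}
\]
do. Necessity is evident. Conversely, if these two identities lie in $\Psi$, then so does the third or the fourth identity in~\eqref{four}. In the latter case $\Psi$ contains
\[
xyx\approx xyx^{n+1}\approx x^{n+1}yx^{n+1}\approx x^{n+1}yx,
\]
as required. The fourth identity is treated dually.

Any one of the identities~\eqref{four} removes a split letter from a word, either by making its occurrences adjacent or by increasing their number. This creates no new split letters and does not affect the simple ones. So, given such an identity in $\Psi$, we can effectively transform $\varepsilon$ into an aligned unsplit identity that is equivalent to $\varepsilon$ modulo $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)~$\Rightarrow$~(ii). A definable set is invariant under the automorphism $\delta$. Being a theory is an arithmetical property of a set of identities, and the order of $\mathbb L$ is inclusion. So every first-order formula about $\mathbb L$ translates into second-order arithmetic.

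(ii)~$\Rightarrow$~(i). Let $Y=\Id(\mathbf V)$ for a tame variety $\mathbf V$. If $xyx$ is not an isoterm for $\mathbf V$, then $Y$ is the only element of $\mathbb L$ for which $xyx$ is not an isoterm and which contains precisely the identities from $Y$. Otherwise $Y$ is the least element of $\mathbb L$ that contains all unsplit identities from $Y$.

By Corollary~\ref{second order} and Proposition~\ref{satisfaction}, this description is expressed by a formula with the parameter $\Pi$ in which $Y$ is a set variable of the interpreted arithmetic. By (ii), the condition that $Y=\Id(\mathbf V)$ for some $\mathbf V\in\mathcal X$ is expressible in the same way. Thus there is a formula $\psi$ such that $\psi(\Psi,\Theta_{1,0})$ holds if and only if $\Psi$ is the theory of a member of $\mathcal X$.

The duality interchanges $\Theta_{1,0}$ and $\Theta_{0,1}$ and preserves $\mathcal X$. So $\psi(\Psi,\Theta_{0,1})$ defines the same set. Since the set $\{\Theta_{1,0},\Theta_{0,1}\}$ is definable, the parameter can be eliminated by an existential quantifier.
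\end{proof}

\begin{proof}[Proof of Corollary~\ref{finitely based}]
If $\mathbf V$ is finitely based or generated by a finite monoid, then $\Id(\mathbf V)$ and $\Id(\overleftarrow{\mathbf V})$ are recursively enumerable. The dual of a tame variety is tame. So Theorem~\ref{main} applies to the set $\{\mathbf V,\overleftarrow{\mathbf V}\}$. A variety of periodic groups is tame and self-dual, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commutative}]
A commutative monoid variety is tame and self-dual, and it is finitely based by~\cite{Head}. It remains to apply Corollary~\ref{finitely based}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{automorphisms}]
We regard $\alpha$ and $\delta$ as automorphisms of $\mathbb L$. The definable set $\{\Theta_{1,0},\Theta_{0,1}\}$ is invariant under $\alpha$, so one of the maps $\beta\in\{\alpha,\alpha\delta\}$ fixes $\Pi$. Then $\beta$ preserves all $\Pi$-definable relations. In particular, it fixes every number.

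By Proposition~\ref{satisfaction}, the theories $\Psi$ and $\beta(\Psi)$ always contain the same unsplit identities. Hence $\beta$ fixes the least theory that contains a given set of unsplit identities. If $xyx$ is not an isoterm for $\Psi$, then it is not an isoterm for $\beta(\Psi)$, and the same proposition gives $\beta(\Psi)=\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{elementary theory}]
The translation of lattice sentences into second-order arithmetic used in the proof of Theorem~\ref{main} is effective. Corollary~\ref{second order} gives an effective translation in the opposite direction, with the parameter $\Pi$. By duality, the translated sentence has the same truth value for $\Theta_{1,0}$ and for $\Theta_{0,1}$. So the parameter can be quantified out.
\end{proof}

The hypothesis on split letters is essential in our proof of Lemma~\ref{unsplit}, because a split letter can be mapped onto a letter of a marker. We do not know whether it is needed for the results themselves.

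\begin{question}
Is every finitely based monoid variety semidefinable in $\mathbb{MON}$? Is every variety generated by a finite monoid semidefinable?
\end{question}

By Corollary~\ref{finitely based}, a counterexample would have to contain the monoid $S(xyx)$ and to have no basis of unsplit identities.

\end{document}
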